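\documentclass[12pt]{article}

\usepackage[totalwidth=460truept,totalheight=600truept]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge \textbf{On the Price of Disruption}}

\vskip .3truecm

{\huge \textbf{and the Range of Predictivity}}

\vskip 1.5truecm

\textbf{Abstract}
\end{center}

It has been argued that physics cannot truly predict, because unseen
``disruptors'' may arrive from outside the past light cone, and can be
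dismissed only by an unquantified appeal to statistics. In this paper, we
replace that argument with a sharp inequality, valid nonperturbatively in
every quantum field theory with a mass gap $m$. If the surroundings of an
experiment are found empty for a time $T$, the probability that a silent
detector is triggered within a time $t_{+}<T$ from the present does not
exceed, up to explicit errors, the probability that the energy is above
$E_{\ast}=m(\sqrt{T}-\sqrt{t_{+}})^{2}/(4\sqrt{Tt_{+}})$. The bound covers
arbitrary interactions, any number of disruptors and charged sectors, and
its proof does not use microcausality. It is optimal: we build disruptors
that are exactly invisible, have energies arbitrarily close to $E_{\ast}$,
and reverse the outcome with a probability that tends to one. It follows
that an observer can predict up to a time of order $Tm^{2}/E^{2}$ beyond the
light cone, against all disruptors of energy $E\gg m$. Moreover, every pure
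state of the vacuum sector is predictable from a long enough record,
uniformly over the disruptors of bounded mean energy.

\vfill\eject

\section{Introduction}
\label{intro}

Locality and the positivity of energy are among the basic principles of
Quantum Field Theory (QFT). The first one tells us which events can affect an
experiment. It also tells us that some of them are out of sight when we
announce the result we expect. The second one is normally associated with
stability. We show here that it also limits what those unseen events can do.

Can an observer predict anything from data that are actually available? In a
recent paper \cite{Anselmi}, Anselmi answers in the negative. A body that has
never crossed our past light cone, called an ``extradisruptor'', may hit the
apparatus before the experiment is over. Hence, what we call predictions
would only be ``prepostdictions'', to be validated afterwards. The argument
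is kinematical, and rests on a classical point particle in hyperbolic motion.
It does not say what a disruption costs, or how likely it is. Indeed, how to
quantify the statistics of disruptions is left there as an open question.
The geometric obstruction had been studied before in general relativity, by
Geroch \cite{Geroch} and Manchak \cite{Manchak}.

In QFT, some qualitative facts are known. Sadowski and Woronowicz \cite{SW}
proved that, if there is a mass gap, the observables of an entire light cone
generate all the bounded operators of the vacuum sector. With massless
particles this fails, as analyzed by Buchholz and Roberts \cite{BR} and by
Buchholz and Fredenhagen \cite{BF}. These results require a record of
infinite duration and do not estimate errors. For a finite record, the
timelike tube theorem \cite{Borchers} gives access to a double cone, and
stops at its boundary.

Quantitative results have been obtained in neighboring problems.
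Fredenhagen's cluster theorem \cite{Fredenhagen} bounds the vacuum
correlations at spacelike separation by means of the gap. Subluminal
velocities have been derived for the dispersion laws of single particles
\cite{BE}, and maximal velocity estimates are available for specific classes
of Hamiltonians \cite{GP}. Recently, Hollands, Longo and Morsella \cite{HLM}
bounded the error made in recovering a state on a wedge from a smaller wedge,
in terms of the product of the energy and the displacement. Their bound does
not involve the gap, and gives a small error when that product is small. For
a macroscopic experiment, the product is huge. To our knowledge, there is no
model independent estimate of how far beyond the light cone a finite record
allows us to predict in that regime.

In this paper, we supply the estimate and show that it is optimal. We prove
that a disruptor must pay an energy
\begin{equation*}
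E_{\ast}=\frac{m}{2}(\gamma-1),
\end{equation*}
where $m$ is the gap above the vacuum and $\gamma$ is the Lorentz factor of
the slowest body that can stay out of the recorded region and still arrive
in time. Below $E_{\ast}$, prediction works, whatever the disruptors are made
of and however they interact. Above $E_{\ast}$, it can fail completely. The
factor $1/2$ is not a loss due to the proof: it is attained by a charged
particle, whose mass can be half the gap of the vacuum sector.

The method extends the one of ref.\ \cite{Fredenhagen}, where two analytic
functions are glued along the interval on which a commutator vanishes. The
new step is to give two independent complex times to an expectation value in
an excited state, and glue \emph{three} functions along a suitable complex
curve. This allows us to control timelike separations.

The paper is organized as follows. In Section \ref{records}, we formulate the
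problem and state the bound. In Section \ref{gap}, we derive the analytic
inequality on which it rests. Section \ref{stat} completes the proof. In
Section \ref{cheap}, we build the disruptors that saturate the bound, while
in Section \ref{pred} we work out the consequences for predictivity.
Section \ref{concl} contains the conclusions.

\section{Records and disruptors}
\label{records}

We work in the algebraic formulation of QFT \cite{Haag}, with $\hbar=c=1$.
The bound needs just three assumptions.

1) To every double cone $\cO$ there corresponds a von Neumann algebra
$\fA(\cO)$ of observables on a Hilbert space $\cH$, and the algebra grows
with the region. We denote by $\fA$ the C$^{\ast}$-algebra they generate.

2) There is a Hamiltonian $H$ such that $A(s)=\e^{iHs}A\e^{-iHs}$ belongs to
the algebra of $\cO$ shifted by the time $s$, whenever $A\in\fA(\cO)$.

3) There is a unit vector $\Omega$ with $H\Omega=0$, and $H\geqslant m>0$ on
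its orthogonal complement. We write
$\omega_{0}(A)=\langle\Omega,A\Omega\rangle$.

The actual state of the world need not belong to $\cH$. We allow any state of
positive energy, that is to say,
\begin{equation}
\omega(A)=\langle\psi,\pi(A)\psi\rangle,\qquad
\pi(A(s))=\e^{iKs}\pi(A)\e^{-iKs},\qquad K\geqslant0,
\label{state}
\end{equation}
where $\pi$ is a representation of $\fA$ on a Hilbert space $\cK$, $\psi$ is
a unit vector and $K$ is self-adjoint. This includes the charged sectors, as
well as the mixed states (by adding multiplicity). We are free to let the
spectrum of $K$ start from zero in each sector, so for the lightest particle
of a charged sector $K$ is the kinetic energy. We call $q(E)$ the probability
that $K>E$ in the state $\psi$.

As in \cite{Anselmi}, the observer sits at the origin of space, starts to
collect data at $t_{-}<0$, and at time zero makes a statement that reaches
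as far as $t_{+}>0$. The \emph{record} is the double cone $\cD$ whose tips
lie on the time axis at $t_{-}$ and $0$. The \emph{experiment} occupies the
double cone $\cO$ whose tips lie on the time axis at $t_{0}$ and $t_{+}$,
with $t_{-}<t_{0}<t_{+}$. Thus,
\begin{equation*}
T=t_{0}-t_{-}
\end{equation*}
measures how long before the experiment the watch begins. We assume
$T>t_{+}$. Note that $\cO$ sticks out of the past light cone of the observer.

We start from the case where the record shows empty space, to an accuracy
\begin{equation}
\delta=\sup\left\{|\omega(G)-\omega_{0}(G)|:\ G\in\fA(\cD),\
\|G\|\leqslant1\right\}.
\label{delta}
\end{equation}
Nontrivial preparations are included in Section \ref{pred}. Nothing is
assumed about what lies outside $\cD$. When $\delta=0$, any difference
between $\omega$ and $\omega_{0}$ is an extradisruptor in the strongest
sense, since no measurement made in $\cD$ can reveal it. When $\delta$ is
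small, we also allow for faint disruptors inside $\cD$.

An outcome of the experiment is an operator $A\in\fA(\cO)$ with
$0\leqslant A\leqslant1$. Its predicted probability is $p_{0}=\omega_{0}(A)$.
Its true probability is $p=\omega(A)$.

The radii of $\cD$ and $\cO$ are $R=|t_{-}|/2$ and $r=(t_{+}-t_{0})/2$. Their
difference, and the time between the centers of the two regions, are
\begin{equation}
L=R-r=\frac{T-t_{+}}{2},\qquad t=\frac{T+t_{+}}{2},
\label{Lt}
\end{equation}
respectively. A body that skirts $\cD$ and reaches $\cO$ must cover the
distance $L$ in the time $t$. We define the velocity $v=L/t$, its Lorentz
factor $\gamma$, and the energy
\begin{equation}
E_{\ast}=\frac{m}{2}(\gamma-1)=\frac{m}{4}\left(\sqrt{\frac{T}{t_{+}}}
+\sqrt{\frac{t_{+}}{T}}-2\right).
\label{Estar}
\end{equation}
The main result is the following.

\medskip

\noindent\textbf{Disruption bound.} \emph{Under the assumptions 1), 2) and
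3), for every state (\ref{state}), every outcome $A$ and every $0<\sigma<1$,
we have}
\begin{equation}
\sqrt{p}\leqslant\sqrt{p_{0}}+\sqrt{q\big((1-\sigma)E_{\ast}\big)}
+\sqrt{\delta}+\varepsilon,\qquad
\varepsilon=3\exp\left(-\frac{\sigma^{5/2}E_{\ast}d}{512}\right),
\label{main}
\end{equation}
\emph{where $d=\min(t_{+},L)$.}

\medskip

If the detector is silent in the vacuum ($p_{0}\simeq0$), the record is
accurate ($\delta\simeq0$) and the experiment is macroscopic
($E_{\ast}d\gg1$), the bound says that the probability of a disruption is at
most the probability that the energy is about $E_{\ast}$ or larger. For a
generic outcome, we can apply (\ref{main}) to both $A$ and $1-A$. Since
$\sqrt{p}+\sqrt{p_{0}}\leqslant2$, we obtain
\begin{equation}
|p-p_{0}|\leqslant2\sqrt{q\big((1-\sigma)E_{\ast}\big)}+2\sqrt{\delta}
+2\varepsilon.
\label{twosided}
\end{equation}
The numerical constants in $\varepsilon$ are not optimized. The threshold
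$E_{\ast}$ and the coefficient of $\sqrt{q}$ in (\ref{main}) are the best
possible, as we show in Section \ref{cheap}.

\section{Mass gap and hidden signals}
\label{gap}

The first task is to express the fact that the disruptors are hidden by means
of an operator. For states that are exactly indistinguishable from the vacuum
in a region, the idea goes back to Knight and Licht \cite{Licht}. We need a
version that tolerates errors: there exists an operator
$X:\cH\rightarrow\cK$ such that
\begin{equation}
\|X\|\leqslant1,\qquad XG=\pi(G)X\quad\text{for }G\in\fA(\cD),\qquad
\|X\Omega-\psi\|\leqslant\sqrt{\delta}.
\label{X}
\end{equation}

To see this, we recall that in the standard representation of a von Neumann
algebra two normal states $\omega$ and $\omega_{0}$ are given by vectors
$\xi$ and $\xi_{0}$ that satisfy
$\|\xi-\xi_{0}\|^{2}\leqslant\|\omega-\omega_{0}\|$
(\cite{Haagerup}, Lemma 2.10). We apply this fact to the enveloping von
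Neumann algebra of $\fA(\cD)$, on which every state of $\fA(\cD)$ is normal,
and call the representation $\varrho$. The formulas
\begin{equation*}
V_{0}G\Omega=\varrho(G)\xi_{0},\qquad V\varrho(G)\xi=\pi(G)\psi,\qquad
G\in\fA(\cD),
\end{equation*}
define isometries on invariant subspaces. Extended by zero on the orthogonal
complements, they intertwine the actions of $\fA(\cD)$. Then $X=VV_{0}$
satisfies (\ref{X}), because $X\Omega-\psi=V(\xi_{0}-\xi)$.

The rest of the section is devoted to an inequality that only concerns time
translations. For $a>L>0$, define
\begin{equation}
\cE(L,a)=\frac{m}{2}\left(\frac{a}{\sqrt{a^{2}-L^{2}}}-1\right).
\label{cE}
\end{equation}
This function decreases with $a$, and $\cE(L,t)=E_{\ast}$ for the values
(\ref{Lt}).

\medskip

\noindent\textbf{Damping inequality.} \emph{Let $B\in\fA$ be self-adjoint,
with $\omega_{0}(B)=0$. Let $Y:\cH\rightarrow\cK$ be a bounded operator such
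that}
\begin{equation}
YB(s)=\pi(B(s))Y\qquad\text{\emph{for }}|s|<L,
\label{inter}
\end{equation}
\emph{where $L$ is any positive number. For $\tau$ real and $\eta>0$, set
$\phi=\e^{-\eta K}Y\Omega$ and $a=(|\tau+i\eta-L|+|\tau+i\eta+L|)/2$. Then}
\begin{equation}
|\langle\phi,\pi(B(\tau))\phi\rangle|\leqslant\|Y\|^{2}\|B\|\,
\e^{-2\eta\,\cE(L,a)}.
\label{damp}
\end{equation}

\medskip

To prove it, we normalize $\|Y\|=\|B\|=1$ and use elliptic coordinates. We
write
\begin{equation*}
\tau+i\eta=L\cosh(\theta+iy_{0}),\qquad\theta>0,\qquad0<y_{0}<\pi,
\end{equation*}
so that $a=L\cosh\theta$ and $\eta=L\sinh\theta\sin y_{0}$. Keeping $\theta$
fixed, we let $\zeta=x+iy$ run over the strip $0\leqslant y\leqslant\pi$ and
introduce the two complex times
\begin{equation}
z=L\cosh(\zeta+\theta),\qquad w=L\cosh(\zeta-\theta).
\label{curve}
\end{equation}
Their imaginary parts are
\begin{equation}
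\begin{gathered}
\im z=L\sinh(x+\theta)\sin y,\qquad\im w=L\sinh(x-\theta)\sin y,\\
\im(z-w)=2L\sinh\theta\cosh x\sin y\geqslant0.
\end{gathered}
\label{ims}
\end{equation}
The last inequality, which holds in the whole strip, is the reason for
choosing the curve (\ref{curve}).

Now we cut the strip into three parts and define
\begin{equation}
\Phi(\zeta)=\left\{
\begin{array}{ll}
\langle B\Omega,\ \e^{-iHz}\,Y^{\ast}\,\e^{iK(z-w)}Y\Omega\rangle
&\quad\text{for }x\leqslant-\theta,\\[4pt]
\langle Y\Omega,\ \e^{iKz}\,\pi(B)\,\e^{-iKw}Y\Omega\rangle
&\quad\text{for }|x|\leqslant\theta,\\[4pt]
\langle Y\Omega,\ \e^{iK(z-w)}\,Y\,\e^{iHw}B\Omega\rangle
&\quad\text{for }x\geqslant\theta.
\end{array}\right.
\label{Phi}
\end{equation}
By (\ref{ims}) and the positivity of $H$ and $K$, every exponential is a
contraction in the part where it is used. Hence, each expression is
continuous on its closed part, analytic inside it, and bounded by one.

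The three expressions match. On the segment $x=-\theta$, $0<y<\pi$, the time
$z=L\cos y$ is real and lies in $(-L,L)$. The middle expression can be
written as
\begin{equation*}
\langle\pi(B(z))Y\Omega,\ \e^{iK(z-w)}Y\Omega\rangle
=\langle Y\e^{iHz}B\Omega,\ \e^{iK(z-w)}Y\Omega\rangle,
\end{equation*}
where we have used (\ref{inter}) and $H\Omega=0$. This is the first
expression. On the segment $x=\theta$, it is $w=L\cos y$ that lies in
$(-L,L)$. There, the middle expression reads
\begin{equation*}
\langle Y\Omega,\ \e^{iK(z-w)}\pi(B(w))Y\Omega\rangle
=\langle Y\Omega,\ \e^{iK(z-w)}Y\e^{iHw}B\Omega\rangle,
\end{equation*}
which is the third one. By Morera's theorem, $\Phi$ is analytic in the whole
open strip.

The gap enters at this point. The vector $B\Omega$ is orthogonal to $\Omega$,
so it only contains energies $H\geqslant m$. Then the first and third lines
of (\ref{Phi}) give
\begin{equation}
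|\Phi(\zeta)|\leqslant\exp\big(-mL\sinh(|x|-\theta)\sin y\big)\qquad
\text{for }|x|\geqslant\theta.
\label{outer}
\end{equation}
To transfer this decay to the middle part, consider the analytic function
\begin{equation*}
\Psi(\zeta)=\Phi(\zeta)\exp\big(-imL\e^{-\theta}\sinh\zeta\big),\qquad
|\Psi|=|\Phi|\exp\big(mL\e^{-\theta}\cosh x\sin y\big).
\end{equation*}
On the edges $y=0$ and $y=\pi$, we have $|\Psi|\leqslant1$. Moreover, $\Psi$
is bounded in the strip, because of (\ref{outer}) and the identity
\begin{equation*}
\e^{-\theta}\cosh x-\sinh(|x|-\theta)=\e^{-|x|}\cosh\theta.
\end{equation*}
The Phragm\'{e}n-Lindel\"{o}f principle for a strip implies
$|\Psi|\leqslant1$ everywhere.

Finally, at $\zeta=iy_{0}$ we have $z=\tau+i\eta$ and $w=\tau-i\eta$, so
$\Phi(iy_{0})=\langle\phi,\pi(B(\tau))\phi\rangle$. The exponent at that
point is
\begin{equation*}
mL\e^{-\theta}\sin y_{0}=m\eta(\coth\theta-1)=2\eta\,\cE(L,a),
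\end{equation*}
which proves (\ref{damp}).

The meaning of the inequality is simple. The operator $\e^{-\eta K}$ damps a
component of energy $E$ by $\e^{-\eta E}$ on each side of the expectation
value. What is seen at a time $\tau>L$ is damped as if it were entirely due
to energies above $\cE$. We turn this observation into a proof in the next
section.

\section{Statistics of disruptions}
\label{stat}

Given an outcome $A$, we set $B=A(-t)-p_{0}$. Then $\|B\|\leqslant1$,
$\omega_{0}(B)=0$ and $B(t)=A-p_{0}$. The region $\cO$, shifted backwards by
any time between $t_{+}=t-L$ and $T=t+L$, is contained in $\cD$. Therefore,
$B(s)\in\fA(\cD)$ for $|s|<L$, and the operator $X$ of (\ref{X}) satisfies
(\ref{inter}).

The strategy is to filter the low energies out of $\psi$, and undo the
damping on them. The filter must act for a short time, so that it does not
spoil (\ref{inter}). We choose its parameters as follows:
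\begin{equation}
\ell=\frac{\sigma d}{16},\qquad\eta=\frac{\ell\sqrt{\sigma}}{8},\qquad
\Delta^{2}=\frac{4E_{\ast}\eta}{\ell^{2}},\qquad
E_{1}=\left(1-\frac{3\sigma}{4}\right)E_{\ast}.
\label{par}
\end{equation}
It is convenient to define $n=\sigma E_{\ast}\eta/2
=\sigma^{5/2}E_{\ast}d/256$, so that
\begin{equation}
\varepsilon=3\e^{-n/2},\qquad\Delta^{2}\eta^{2}=\frac{n}{8},\qquad
\frac{(\sigma E_{\ast}/4)^{2}}{2\Delta^{2}}=n.
\label{ids}
\end{equation}
If $n<2$, then $\varepsilon>1$ and there is nothing to prove. We assume
$n\geqslant2$ from now on.

The filter is the smoothed step
\begin{equation}
\chi(u)=\int_{u-E_{1}}^{\infty}\frac{\dd u^{\prime}}{\sqrt{2\pi}\,\Delta}\,
\e^{-u^{\prime2}/(2\Delta^{2})}
=\int_{-\infty}^{\infty}\dd s\,k(s)\,\e^{-ius}\e^{-\eta u},
\label{chi}
\end{equation}
where
\begin{equation*}
k(s)=\frac{\e^{iE_{1}(s-i\eta)-\Delta^{2}(s-i\eta)^{2}/2}}{2\pi i(s-i\eta)},
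\qquad
|k(s)|=\frac{\e^{E_{1}\eta+n/16}\,\e^{-\Delta^{2}s^{2}/2}}
{2\pi\sqrt{s^{2}+\eta^{2}}}.
\end{equation*}
The two integrals of (\ref{chi}) are equal, because they have the same
derivative with respect to $u$, and both vanish for $u\rightarrow+\infty$.
We have $0\leqslant\chi\leqslant1$. For $u\leqslant(1-\sigma)E_{\ast}$, the
Gaussian tail bound and (\ref{ids}) give $1-\chi(u)\leqslant\e^{-n}/2$. Thus,
\begin{equation}
\|\psi-\chi(K)\psi\|\leqslant\sqrt{q\big((1-\sigma)E_{\ast}\big)}
+\frac{\e^{-n}}{2}.
\label{step}
\end{equation}

Next, we truncate the time integral and define
\begin{equation*}
Y=\int_{-\ell}^{\ell}\dd s\,k(s)\,\e^{-iKs}X\e^{iHs},\qquad
\phi=\e^{-\eta K}Y\Omega,
\end{equation*}
the integral being taken in the strong sense. The operator $Y$ satisfies
(\ref{inter}) with $L$ replaced by $L^{\prime}=L-\ell$. Indeed, for
$|s^{\prime}|<L^{\prime}$ and $|s|\leqslant\ell$,
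\begin{equation*}
\e^{-iKs}X\e^{iHs}B(s^{\prime})=\e^{-iKs}XB(s+s^{\prime})\e^{iHs}
=\pi(B(s^{\prime}))\,\e^{-iKs}X\e^{iHs}.
\end{equation*}
Using $\sqrt{s^{2}+\eta^{2}}\geqslant\eta$, we find
\begin{equation}
\|Y\|\leqslant\frac{\e^{E_{1}\eta+n/16}}{\sqrt{2\pi}\,\Delta\eta}
=\frac{2\,\e^{E_{1}\eta+n/16}}{\sqrt{\pi n}}.
\label{normY}
\end{equation}
The error due to the truncation is
\begin{equation}
\|\phi-\chi(K)X\Omega\|\leqslant\int_{|s|>\ell}\dd s\,|k(s)|
\leqslant\frac{\e^{E_{1}\eta+n/16-\Delta^{2}\ell^{2}/2}}
{\pi\Delta^{2}\ell^{2}}
\leqslant\frac{\e^{-E_{\ast}\eta}}{4\pi E_{\ast}\eta}
\leqslant\frac{\e^{-n}}{4},
\label{trunc}
\end{equation}
where we have used $\Delta^{2}\ell^{2}=4E_{\ast}\eta$,
$E_{1}\eta+n/16\leqslant E_{\ast}\eta$ and $E_{\ast}\eta\geqslant2n$. In
particular, $\|\phi\|\leqslant1+\e^{-n}/4$.

We want to apply (\ref{damp}) with $\tau=t$ and $L\rightarrow L^{\prime}$.
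Since $t>L^{\prime}$, the parameter $a$ is at most $a^{\prime}=t+\eta$. Let
us check that the threshold has not moved by much. We write
\begin{equation*}
\cE(L,a)=\frac{m}{2}\,\frac{L^{2}}{\rho(a+\rho)},\qquad
\rho=\sqrt{(a-L)(a+L)}.
\end{equation*}
With $\beta=\sigma/16$, we have $\eta\leqslant\ell=\beta d$, whence
\begin{equation*}
L^{\prime}\geqslant(1-\beta)L,\quad a^{\prime}\leqslant(1+\beta)t,\quad
a^{\prime}-L^{\prime}\leqslant(1+2\beta)(t-L),\quad
a^{\prime}+L^{\prime}\leqslant t+L.
\end{equation*}
It follows that $\rho$ grows at most by a factor $1+\beta$ when we pass from
$(L,t)$ to $(L^{\prime},a^{\prime})$, and
\begin{equation*}
\cE(L^{\prime},a^{\prime})\geqslant\frac{(1-\beta)^{2}}{(1+\beta)^{2}}
E_{\ast}\geqslant\left(1-\frac{\sigma}{4}\right)E_{\ast}
=E_{1}+\frac{\sigma E_{\ast}}{2}.
\end{equation*}
Combining this with (\ref{damp}) and (\ref{normY}), we obtain
\begin{equation}
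\left|\langle\phi,\pi(A)\phi\rangle-p_{0}\|\phi\|^{2}\right|
\leqslant\frac{4}{\pi n}\,\e^{n/8-2n}\leqslant\e^{-n}.
\label{filtered}
\end{equation}

We can now collect the pieces. Inequality (\ref{filtered}) gives
\begin{equation*}
\|\pi(A^{1/2})\phi\|\leqslant\sqrt{p_{0}}+\frac{\e^{-n}}{4}+\e^{-n/2}.
\end{equation*}
By (\ref{X}) and (\ref{trunc}), the distance between $\phi$ and $\chi(K)\psi$
is at most $\sqrt{\delta}+\e^{-n}/4$. Hence,
\begin{equation}
\|\pi(A^{1/2})\chi(K)\psi\|\leqslant\sqrt{p_{0}}+\sqrt{\delta}+\e^{-n/2}
+\frac{\e^{-n}}{2}.
\label{joint}
\end{equation}
Since $\sqrt{p}=\|\pi(A^{1/2})\psi\|$, adding (\ref{step}) to (\ref{joint})
proves the disruption bound (\ref{main}).

\section{The cheapest disruptors}
\label{cheap}

In this section we show that the bound is saturated. The construction uses
the creation operators of the Haag-Ruelle theory \cite{Haag,Araki}, and does
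not require the theory to be free.

Let $\fF$ be a translation covariant net of local algebras in Minkowski
space, which commute at spacelike separation. We assume that the vacuum is
unique, and is cyclic and separating for the local algebras. We also assume
that the spectrum of the energy-momentum $(H,\mathbf{P})$ consists of the
origin, a hyperboloid of mass $\mu>0$, and a remainder with masses not smaller
than some $\mu^{\prime}>\mu$. We consider two cases.

\emph{Neutral case.} The observables are $\fA=\fF$. Here $m=\mu$ and $K=H$.
We set $E_{c}=m\gamma$.

\emph{Charged case.} The net $\fF$ has an unbroken internal $\mathbb{Z}_{2}$
symmetry, and the gap of the even subspace is $m=2\mu$, so the particle is
odd. The observables $\fA$ are the even operators, and $\cH$ is the even
subspace. We let $\pi$ be the action of $\fA$ on the full Hilbert space, and
take $K=H-\mu P_{\text{odd}}\geqslant0$, where $P_{\text{odd}}$ projects onto
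the odd states. We set $E_{c}=\mu(\gamma-1)=E_{\ast}$. The free scalar field,
with the symmetry $\varphi\rightarrow-\varphi$, is an example.

We rescale $t_{-}$, $t_{0}$ and $t_{+}$ by a common factor $\lambda$, and
call the resulting regions $\cD_{\lambda}$ and $\cO_{\lambda}$. The
rescaling does not affect $\gamma$, $E_{\ast}$ and $E_{c}$, while
$\varepsilon\rightarrow0$ for $\lambda\rightarrow\infty$.

\medskip

\noindent\textbf{Saturation.} \emph{In both cases, for every $E>E_{c}$ and
every angle $\alpha$, there exist states $\psi_{\lambda}$ with $\delta=0$
exactly, and projections $A_{\lambda}\in\fA(\cO_{\lambda})$, such that, for
$\lambda\rightarrow\infty$,}
\begin{equation}
p_{0}\rightarrow0,\qquad p\rightarrow\sin^{2}\alpha,\qquad q(E)\rightarrow0,
\qquad q(E^{\prime})\rightarrow\sin^{2}\alpha\quad\text{\emph{for }}
0<E^{\prime}\leqslant E_{c}.
\label{sat}
\end{equation}

\medskip

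We start from the kinematics, at $\lambda=1$. Pick a speed $v^{\prime}$
slightly larger than $v$, a unit vector $\mathbf{e}$, and set
$\kappa=(v^{\prime}-v)t/2$, $\mathbf{x}_{0}=(R+\kappa)\mathbf{e}$. Since
$R-vt=r$, we have $\mathbf{x}_{0}-v^{\prime}t\,\mathbf{e}
=(r-\kappa)\mathbf{e}$. If $v^{\prime}$ is close enough to $v$, there is a
small ball $\mathcal{P}$ of momenta, centered on the one of velocity
$-v^{\prime}\mathbf{e}$, with two properties: the one-particle states with
momenta in $\mathcal{P}$ have $E_{c}<K<E$, and their velocities $\mathbf{u}$
satisfy
\begin{equation}
|\mathbf{x}_{0}+t\mathbf{u}|<r-\frac{\kappa}{2}.
\label{arrive}
\end{equation}

Take a local operator of $\fF$ (odd, in the charged case) and smear it with a
Schwartz function, whose Fourier transform is supported in a small
neighborhood $\Sigma$ of a point of the hyperboloid. We require that the
momenta of $\Sigma$ lie in the interior of $\mathcal{P}$, that $\Sigma$ meets
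no other part of the spectrum, and that its energies are positive and differ
from one another by less than $\mu$. Because the vacuum is cyclic, we can
arrange that the resulting operator $b_{0}$ satisfies $\|b_{0}\Omega\|=1$.
The operator $b_{0}$ is almost local, which means that it is approximated in
norm by operators localized in double cones of radius $r^{\prime}$, with
errors that vanish faster than any power of $1/r^{\prime}$.

Let $b$ denote $b_{0}$ translated to the point
$\lambda(t_{-}/2,\mathbf{x}_{0})$. The vector $\psi_{1}=b\Omega$ is a
one-particle state. We have
\begin{equation}
b^{\ast}\Omega=0,\qquad b^{\ast}b\,\Omega=\Omega.
\label{bb}
\end{equation}
The first identity holds because $b^{\ast}$ lowers the energy. The second one
holds because $b^{\ast}b$ transfers an energy smaller than $\mu$. Setting
$N=bb^{\ast}$, we find $N\Omega=0$ and $N\psi_{1}=\psi_{1}$. Consequently,
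the self-adjoint operator
\begin{equation*}
S=b(1-N)+(1-N)b^{\ast}
\end{equation*}
satisfies $S\Omega=\psi_{1}$ and $S\psi_{1}=\Omega$.

Now, $b$ is centered at a distance $\lambda\kappa$ outside the rim of
$\cD_{\lambda}$. Up to a norm error $O(\lambda^{-\infty})$, we can replace it
by an operator localized spacelike to $\cD_{\lambda}$. Let $S_{\text{loc}}$
be the corresponding version of $S$. We define the disruptor by
\begin{equation}
\psi_{\lambda}=\e^{i\alpha S_{\text{loc}}}\Omega
=\cos\alpha\ \Omega+i\sin\alpha\ \psi_{1}+O(\lambda^{-\infty}).
\label{disr}
\end{equation}
The unitary operator $\e^{i\alpha S_{\text{loc}}}$ commutes with
$\fA(\cD_{\lambda})$, so $\delta=0$. The statements of (\ref{sat}) about $q$
follow from (\ref{disr}).

It remains to build the detector. Let $\tilde{g}$ be a smooth function
supported in the interior of $\mathcal{P}$ and equal to one on the momenta of
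$\Sigma$. Define
\begin{equation*}
b^{\prime}=\int\dd^{3}\mathbf{x}\,g(\lambda t,\mathbf{x})\,
b(\lambda t,\mathbf{x}),\qquad
g(s,\mathbf{x})=\int\frac{\dd^{3}\mathbf{p}}{(2\pi)^{3}}\,
\tilde{g}(\mathbf{p})\,
\e^{i\mathbf{p}\cdot\mathbf{x}-is\sqrt{\mathbf{p}^{2}+\mu^{2}}},
\end{equation*}
where $b(s,\mathbf{x})$ is the translate of $b$. Then
$b^{\prime}\Omega=\tilde{g}(\mathbf{P})\psi_{1}=\psi_{1}$. Moreover,
$b^{\prime}$ satisfies (\ref{bb}), because its energy-momentum transfer is
still contained in $\Sigma$. Integration by parts shows that
$g(s,\mathbf{x})$ decays faster than any power of $|s|+|\mathbf{x}|$ when
$\mathbf{x}/s$ stays away from the velocities of $\mathcal{P}$. Thus,
$\|b^{\prime}\|=O(\lambda^{3})$ and, by (\ref{arrive}), $b^{\prime}$ belongs
to $\fF(\cO_{\lambda})$ up to $O(\lambda^{-\infty})$. Replacing $b^{\prime}$
by its local approximation in $b^{\prime}b^{\prime\ast}$, we obtain a
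positive operator $N_{\text{loc}}\in\fA(\cO_{\lambda})$ (it is even in the
charged case), such that $\|N_{\text{loc}}\Omega\|$ and
$\|(N_{\text{loc}}-1)\psi_{1}\|$ are $O(\lambda^{-\infty})$. Let
$A_{\lambda}$ be its spectral projection onto $[1/2,\infty)$. Then
\begin{equation*}
\|A_{\lambda}\Omega\|\leqslant2\|N_{\text{loc}}\Omega\|\rightarrow0,\qquad
\|(1-A_{\lambda})\psi_{1}\|\leqslant2\|(N_{\text{loc}}-1)\psi_{1}\|
\rightarrow0.
\end{equation*}
Together with (\ref{disr}), this completes the proof of (\ref{sat}).

In the charged case, the two sides of (\ref{main}) have the same limit
$|\sin\alpha|$, so the coefficient of $\sqrt{q}$ cannot be lowered. Taking
$\alpha=\pi/2$, we see that an outcome predicted to be almost impossible
becomes almost certain, at any energy above $E_{\ast}$. Hence, the threshold
cannot be raised, for any value of $T/t_{+}$. In the neutral case, the true
threshold lies between $m(\gamma-1)/2$ and $m\gamma$, so (\ref{Estar}) is
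correct within a factor that tends to two for long records.

Note that these disruptors need no engine to keep them on a hyperbolic
trajectory. They are single particles in free flight, and escape every
measurement that QFT allows in the recorded region.

\section{Predictivity}
\label{pred}

We can now say how far an observer can see. Suppose that energies above $E$
are improbable. By (\ref{twosided}), the prediction is reliable at
macroscopic scales as long as $E<E_{\ast}$. Solving for $t_{+}$, we obtain
the range
\begin{equation}
t_{+}<\frac{T}{\left(\gamma_{E}+\sqrt{\gamma_{E}^{2}-1}\right)^{2}},\qquad
\gamma_{E}=1+\frac{2E}{m}.
\label{range}
\end{equation}
For $E\gg m$, the right-hand side is $Tm^{2}/(16E^{2})$. By (\ref{sat}), no
longer range holds in all the theories with gap $m$.

If we only know that the mean value of $K$ is at most $\bar{E}$, Markov's
inequality gives $q(E_{\ast}/2)\leqslant2\bar{E}/E_{\ast}$. Choosing
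$\sigma=1/2$, we find
\begin{equation}
|p-p_{0}|\leqslant2\sqrt{\frac{2\bar{E}}{E_{\ast}}}+2\sqrt{\delta}
+2\varepsilon.
\label{mean}
\end{equation}
For $T\gg t_{+}$, the first term is approximately
$(32\bar{E}/m)^{1/2}(t_{+}/T)^{1/4}$, while $\varepsilon$ is exponentially
small in $m\sqrt{Tt_{+}}$.

\subsection{Prepared experiments}

So far, the laboratory was empty. Suppose instead that the observer prepares
an apparatus, by means of an arbitrary unitary operator
$C\in\fA(\cO)\cap\fA(\cD)$. The record is now compared with the state
$C\Omega$, and the predicted probability is
$p_{0}=\langle C\Omega,AC\Omega\rangle$. Since conjugation by $C$ preserves
both algebras, we can apply the disruption bound to the vector
$\pi(C^{\ast})\psi$ and the outcome $C^{\ast}AC$. Formulas (\ref{main}),
(\ref{twosided}) and (\ref{mean}) hold unchanged. The energy that appears in
them is the one of $\pi(C^{\ast})\psi$, that is to say, what is left when the
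preparation is undone. Thus, the usual assumption that the system is isolated
is replaced by a watch of finite duration and a bound on the energy of the
rest of the world.

We can go further and remove every restriction on the pure state to be
predicted. Here we add the standard assumptions that $\fA$ is local and
translation covariant, satisfies the spectrum condition, and has $\Omega$ as
a cyclic vector.

\medskip

\noindent\textbf{Uniform predictivity.} \emph{Fix a unit vector $\Xi\in\cH$,
a region $\cO$ and an energy $\bar{E}$. For every $\epsilon>0$, there is a
finite $t_{-}$ with the following property. Every state (\ref{state}) with
mean energy at most $\bar{E}$ that agrees with $\Xi$ on $\fA(\cD)$ satisfies}
\begin{equation}
|\omega(A)-\langle\Xi,A\Xi\rangle|\leqslant\epsilon
\label{unif}
\end{equation}
\emph{for all the outcomes $A\in\fA(\cO)$.}

\medskip

By the theorem of Sadowski and Woronowicz \cite{SW} (see also \cite{BF},
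Section 3), the observables localized in compact subsets of the open past
light cone are strongly dense in the bounded operators of $\cH$. Write
$\Xi=\e^{ih_{1}}\Omega$, with $h_{1}$ bounded and self-adjoint. By
Kaplansky's density theorem, $h_{1}$ is a strong limit of self-adjoint
observables of that type, with bounded norms. We can smear them over short
intervals of time without changing these properties. Therefore, for every
$\nu>0$ there is a unitary operator $C=\e^{ih}$, localized in a double cone
inside the past light cone, such that $\|C\Omega-\Xi\|\leqslant\nu$ and
$C(s)$ is differentiable in norm. Let $E_{C}$ be the norm of the derivative.

We lower $t_{0}$ until $C\in\fA(\cO)$, which only strengthens the claim, and
then take $t_{-}$ so early that $C\in\fA(\cD)$ and $T>t_{+}$. The operator
$\pi(C)K\pi(C^{\ast})-K$ is bounded by $E_{C}$, so the vector
$\pi(C^{\ast})\psi$ has mean energy at most $\bar{E}+E_{C}$. On $\fA(\cD)$,
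it agrees with $C^{\ast}\Xi$, so it has $\delta\leqslant2\nu$. Applying
(\ref{mean}) to the outcome $C^{\ast}AC$, and replacing $C\Omega$ by $\Xi$,
we get
\begin{equation*}
|\omega(A)-\langle\Xi,A\Xi\rangle|\leqslant
2\sqrt{\frac{2(\bar{E}+E_{C})}{E_{\ast}}}+2\varepsilon+2\sqrt{2\nu}+2\nu.
\end{equation*}
The right-hand side depends neither on $\omega$ nor on $A$. Its last two
terms are made small by choosing $\nu$. Then, the first two are made small by
choosing $t_{-}$, because $E_{\ast}\rightarrow\infty$ for
$t_{-}\rightarrow-\infty$. This proves (\ref{unif}).

With respect to ref.\ \cite{SW}, the gain is that a single finite record
works at once for all the outcomes and all the disruptors of bounded mean
energy, including those that belong to other sectors.

\subsection{Remarks}

It may be objected that the energy distribution is itself a piece of
information about inaccessible regions. This is true, and Section \ref{cheap}
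shows that some such information is indispensable. The point is that nothing
else is needed: the positions, number, species and correlations of the
disruptors are irrelevant. Moreover, (\ref{joint}) is free of assumptions on
the energy distribution. The square of its left-hand side is the joint
probability that the state passes the energy filter $\chi(K)$ and the outcome
occurs. If the outcome was predicted not to occur, that probability is
negligible, no matter what lies outside $\cD$.

The gap cannot be dropped. For the free massless scalar field in four
dimensions, the commutator is supported on the light cone. A Weyl operator
localized in the part of $\cO$ that lies in the future of the observer then
commutes with the observables of the whole past light cone (compare with
\cite{BR,BF}). It can shift a smeared field in $\cO$ by any amount, at a
finite mean energy that does not depend on $T$. There, longer records do not
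help, and the conclusion of ref.\ \cite{Anselmi} holds even at bounded
energy. In particular, our bound does not apply to theories with photons or
gravitons.

Sections \ref{gap} and \ref{stat} use neither Lorentz invariance nor the
vanishing of commutators at spacelike separation. The Lorentz factor of
(\ref{Estar}) comes out of the analytic structure of time translations. Nor
is an arrow of time involved: since (\ref{damp}) is even in $\tau$, the same
bound holds for retrodiction. We make no claim about theories with fakeons,
for which the assumptions of Section \ref{records} would have to be
established separately.

Finally, two refinements are not settled here. We have not determined the
exact threshold of a given theory in the neutral case, within the window
found in Section \ref{cheap}. We have also not shown that the length of the
record in (\ref{unif}) can be chosen independently of $\Xi$.

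\section{Conclusions}
\label{concl}

A disruptor that is not seen must be fast, and in a theory with a mass gap
speed costs energy. For a classical particle, this is elementary. We have
shown that it is an exact consequence of the positivity of energy and the gap
in QFT, where the disruptor can be an arbitrary quantum state, need not be
made of particles, and can interact in any way on its journey.

The result turns the impossibility argument of ref.\ \cite{Anselmi} into a
sharp alternative. Above the threshold $m(\gamma-1)/2$, there are theories
where an exactly invisible disruptor reverses the outcome almost with
certainty. Below it, no massive theory allows that to happen. The statistics
of disruptions is controlled by the tail of a single conserved quantity,
through the bound (\ref{main}). Since the threshold grows without limit with
the duration of the record, an observer in a massive world can outlast any
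given energy budget, and predict over the range (\ref{range}) beyond the
light cone.

\begin{thebibliography}{99}

\bibitem{Anselmi} D. Anselmi, On causality and predictivity,
arXiv:2601.06346.

\bibitem{Geroch} R. Geroch, Prediction in general relativity, in
\textit{Foundations of Space-Time Theories}, Minnesota Studies in the
Philosophy of Science, Vol.\ 8, University of Minnesota Press, 1977, p.\ 81.

\bibitem{Manchak} J.B. Manchak, Is prediction possible in general
relativity?, Found. Phys. 38 (2008) 317.

\bibitem{SW} P. Sadowski and S.L. Woronowicz, Total sets in quantum field
theory, Rep. Math. Phys. 2 (1971) 113.

\bibitem{BR} D. Buchholz and J.E. Roberts, New light on infrared problems:
sectors, statistics, symmetries and spectrum, Commun. Math. Phys. 330 (2014)
935, arXiv:1304.2794.

\bibitem{BF} D. Buchholz and K. Fredenhagen, Arrow of time and quantum
physics, arXiv:2305.11709.

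\bibitem{Borchers} H.-J. Borchers, \"{U}ber die Vollst\"{a}ndigkeit
lorentzinvarianter Felder in einer zeitartigen R\"{o}hre, Nuovo Cimento 19
(1961) 787.

\bibitem{Fredenhagen} K. Fredenhagen, A remark on the cluster theorem,
Commun. Math. Phys. 97 (1985) 461.

\bibitem{BE} J. Bros and H. Epstein, Microcausality and energy-positivity in
all frames imply Lorentz invariance of dispersion laws, arXiv:hep-th/0204118.

\bibitem{GP} C. G\'{e}rard and A. Panati, Spectral and scattering theory for
some abstract QFT Hamiltonians, arXiv:0806.4597.

\bibitem{HLM} S. Hollands, R. Longo and G. Morsella, A quantum dominant
energy condition, arXiv:2608.01814.

\bibitem{Haag} R. Haag, \textit{Local Quantum Physics}, 2nd edition,
Springer, 1996.

\bibitem{Licht} J.M. Knight, Strict localization in quantum field theory,
J. Math. Phys. 2 (1961) 459; A.L. Licht, Strict localization, J. Math. Phys.
4 (1963) 1443.

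\bibitem{Haagerup} U. Haagerup, The standard form of von Neumann algebras,
Math. Scand. 37 (1975) 271.

\bibitem{Araki} H. Araki, \textit{Mathematical Theory of Quantum Fields},
Oxford University Press, 1999.

\end{thebibliography}

\end{document}
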